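# Optimal certification of the non-classicality of mesoscopic twin-beam states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the highest rate at which direct detection can accumulate evidence that a multimode twin beam is nonclassical, and we give the criterion that attains it. For equal detection efficiencies the solution holds at every intensity, loss and number of modes. The rate is the sum of a closed-form term and a one-dimensional remainder, which we bound explicitly. Every criterion built from finitely many moments or probabilities is strictly weaker. For bright beams the rate tends to $(R-1-\ln R)/2$, where $R$ is the noise reduction factor, and second-order moment criteria reach at most the fraction $\mu/(\mu+1)$ of it for $\mu$ modes. The many-mode limit is also obtained for unequal efficiencies and thermal noise.

## I. Introduction

Experiments that use nonclassical light must be able to show that they have it. A field is nonclassical when its Glauber–Sudarshan $P$-function is not a probability distribution [1]. For multimode twin beams (TWBs), the practical evidence comes from the photon numbers detected in the two arms [2,3].

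Allevi *et al.* [4] compared three criteria for such data: the noise reduction factor $R$, a Schwarz ratio $S$ and a fourth-order quantity $H$. They found $S$ useful for weak beams, $H$ useful for intense ones, and $R$ insensitive to the intensity. Large families of inequalities for moments [5] and probabilities [6–8] followed. Tight inequalities are now available for several detection schemes [9], and linear witnesses can be optimized numerically over any finite set of probabilities [10].

These works establish which distributions a criterion can detect. They do not identify the criterion that excludes all classical light with the fewest pulses. Learned decision rules aim at sample efficiency [11], but they are indicators and do not certify non-classicality.

For Bell tests, the corresponding question is answered by the relative entropy between the observed distribution and the nearest local one [12], and a product of likelihood ratios attains this rate [13]. The general theory is that of growth-optimal e-variables [14]. We borrow this framework. Its difficult step is to find the nearest classical distribution, which for two beams means optimizing over all joint distributions of two intensities.

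In this paper we solve that problem for TWBs. The solution conditions on the total count of each pulse, a device familiar from the comparison of Poisson rates [15] and related to pulse-by-pulse normalization of Stokes operators [16]. To our knowledge, the optimal TWB criterion, its rate and its strict advantage over finite-order criteria have not been obtained before.

Section II defines the model and the strength of a test. Section III derives the optimal criterion, and Sec. IV bounds the part of its rate that is not in closed form. Section V compares it with earlier criteria, and Sec. VI treats unbalanced and noisy beams.

## II. Multimode TWB states and the strength of a test

A TWB contains $\ell$ photon pairs per pulse, with a distribution $p_\ell$ of finite mean $N>0$. Until Sec. VI, each photon is detected independently with the same probability $\eta\in(0,1)$, and we call the TWB *balanced*. The counts $m=(m_1,m_2)$ have distribution $f(m)$. We write
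$$n=m_1+m_2,\qquad d=m_1-m_2,$$
and denote the distribution of $n$ by $f_+$. We also use $\pi_k(W)=e^{-W}W^k/k!$, $B_n(k)=2^{-n}\binom nk$, and $(x)_j=x(x-1)\cdots(x-j+1)$.

For $\mu$ equally populated modes, the pairs follow the Mandel–Rice law
$$p_\ell=\frac{\Gamma(\ell+\mu)}{\ell!\,\Gamma(\mu)}\frac{b^\ell}{(1+b)^{\ell+\mu}}=\langle\pi_\ell(\Lambda)\rangle,\qquad b=N/\mu. \tag{1}$$
Here $\Lambda$ is gamma distributed with scale $b$ and shape $\mu$, which may be any positive real number. Unequally populated modes and pump fluctuations give other distributions of $\Lambda$.

Consider now a classical source observed with linear photon-number-resolving detectors. Conditionally on all earlier counts, the counts of a pulse obey Mandel's formula
$$q(m)=\int dP(W_1,W_2)\,\pi_{m_1}(W_1)\,\pi_{m_2}(W_2), \tag{2}$$
where $P$ is a probability distribution of integrated intensities. We allow $P$ to depend on the past. This covers unknown efficiencies, dark counts, drifts and classical correlations between pulses.

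A test decides from $M$ pulses whether to declare non-classicality. Let $\alpha_M$ be its largest false-alarm probability over all classical sources. We consider sequences of tests that accept the TWB with probability tending to one. Their *strength* is $\liminf_{M\to\infty}(-M^{-1}\ln\alpha_M)$. Asymptotically, the number of pulses needed for a given significance is inversely proportional to the strength.

We use two standard facts [12–14].

**(a)** No strength exceeds
$$\mathcal D(f)=\inf_{q\ \mathrm{classical}}D(f\|q),\qquad D(f\|q)=\sum_m f(m)\ln\frac{f(m)}{q(m)}. \tag{3}$$
Indeed, by the law of large numbers, TWB records satisfy $\prod_t q(m_t)\ge e^{-M[D(f\|q)+\delta]}\prod_t f(m_t)$ with probability tending to one. Summing over the accepted records with this property bounds $\alpha_M$ from below.

**(b)** Call $E(m)\ge0$ a *witness* if $\langle E\rangle_q\le1$ for every classical $q$. The running product of $E$ is then a nonnegative supermartingale for every classical source. Ville's inequality gives
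$$\Pr\Big[\prod_{t=1}^M E(m_t)\ge\frac1\alpha\ \text{for some }M\Big]\le\alpha. \tag{4}$$
The inverse product is therefore a valid $p$-value for any number of pulses. By the law of large numbers, the resulting test reaches the strength $\langle\ln E\rangle_f$.

The function $\mathcal D$ is convex, because $D$ is jointly convex and the classical set is convex. By data processing, it cannot increase under losses or added classical noise.

## III. Optimal non-classicality criterion for detected photons

We collect the probabilities with a given total count in the polynomial
$$F_n(x,y)=\sum_{m_1+m_2=n}f(m)\,x^{m_1}y^{m_2}.$$
The property of a TWB that matters is
$$F_n(\theta,1-\theta)\le F_n(\tfrac12,\tfrac12)\qquad\text{for all }n\text{ and }0\le\theta\le1. \tag{5}$$

To verify it, let $J$ be the number of pairs with both photons detected, and let $w(j|n)=\Pr(J=j\,|\,n)$. Each of the other $n-2J$ counts falls in either arm with probability $1/2$. Hence
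$$F_n(x,y)=f_+(n)\sum_j w(j|n)\,(xy)^j\Big(\frac{x+y}2\Big)^{n-2j}, \tag{6}$$
and Eq. (5) follows from $\theta(1-\theta)\le1/4$. The argument holds for arbitrary $p_\ell$, and also with equal Poissonian backgrounds in the two arms.

Define
$$L(m)=\frac{f(m)}{f_+(n)B_n(m_1)},\qquad K=\langle\ln L\rangle_f,\qquad \mathcal D_+=\min_{q_+}D(f_+\|q_+), \tag{7}$$
where $q_+$ ranges over mixtures of Poisson distributions of a single variable. We set $L=0$ where $f=0$.

**Result 1.** *Let $f$ have finite mean and satisfy Eq. (5), as every balanced TWB does. Then $L$ is a witness, and the optimal strength over all tests is exactly*
$$\mathcal D=K+\mathcal D_+. \tag{8}$$
*If $q_+^*$ is the minimizer in Eq. (7), the nearest classical distribution and the optimal witness are*
$$q^*(m)=q_+^*(n)B_n(m_1),\qquad E^*(m)=L(m)\,\frac{f_+(n)}{q_+^*(n)}. \tag{9}$$

The best classical imitation of a balanced TWB is thus one fluctuating beam divided at a 50:50 beam splitter.

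*Proof.* For fixed intensities $W_1,W_2$, the total $n$ is Poissonian with mean $W=W_1+W_2$. Given $n$, the count $m_1$ is binomial with parameter $\theta=W_1/W$. Since $F_n(\frac12,\frac12)=2^{-n}f_+(n)$, Eq. (5) gives
$$\langle L\,|\,n\rangle=\frac{2^nF_n(\theta,1-\theta)}{f_+(n)}\le1. \tag{10}$$
Averaging over $n$ and $P$ shows that $L$ is a witness.

Next we show that $q_+^*$ exists. Mixing measures on $[0,\infty]$ form a compact set, on which $D(f_+\|q_+)$ is lower semicontinuous by Fatou's lemma. It is finite for thermal $q_+$, because $f_+$ has finite mean. A minimizer has no weight at infinity, since removing that weight and renormalizing would lower $D$.

Minimality against $(1-\epsilon)q_+^*+\epsilon\pi(W)$ gives, by monotone convergence as $\epsilon\downarrow0$, the usual condition for optimal mixtures [17]:
$$\sum_n\frac{f_+(n)}{q_+^*(n)}\,\pi_n(W)\le1\qquad\text{for all }W\ge0. \tag{11}$$
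Equations (10) and (11) together show that $E^*$ is a witness.

Finally, $q^*$ has the form (2) with $W_1=W_2$, and $E^*=f/q^*$. The strength $\langle\ln E^*\rangle_f$ supplied by (b) therefore equals the upper bound $D(f\|q^*)$ supplied by (a). Both equal $K+\mathcal D_+$. ∎

Equation (6) makes the witness explicit:
$$L=\sum_j w(j|n)\,T_j,\qquad T_j=\frac{B_{n-2j}(m_1-j)}{B_n(m_1)}=\frac{4^j(m_1)_j(m_2)_j}{(n)_{2j}}, \tag{12}$$
with $T_j=0$ for $2j>n$.

For the statistics (1), the generating function of $f$ is $Z^{-\mu}[1-a(x+y)-cxy]^{-\mu}$, where
$$Z=1+b\eta(2-\eta),\qquad a=\frac{b\eta(1-\eta)}Z,\qquad c=\frac{b\eta^2}Z.$$
With $\kappa=c/a^2$, its expansion gives
$$w(j|n)\propto\frac{\Gamma(\mu+n-j)}{j!\,(n-2j)!}\Big(\frac\kappa4\Big)^j,\qquad
L(m)=w(0|n)\sum_{j}\frac{(m_1)_j(m_2)_j\,\kappa^j}{j!\,(\mu+n-1)_j}. \tag{13}$$
The sum terminates at $j=\min(m_1,m_2)$.

The criteria of Ref. [4] involve only the first members of the family $T_j$. For equal mean counts, direct expansion shows that

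- $R<1$ is equivalent to $\langle(n)_2(T_1-T_0)\rangle=\langle n-d^2\rangle>0$;
- $H>1$ is equivalent to $\langle(n)_4(T_2-T_1)\rangle=4\langle m_1m_2(n-2-d^2)\rangle>0$.

The ratio $S$ must be read with factorial moments, since with ordinary moments it cannot exceed one. For symmetric beams, $S>1$ is then equivalent to $R<1$. The witness $L$ uses all orders, with weights that depend on the total count of the pulse.

Calibration errors cannot invalidate the test. For fixed intensities, $\langle T_j|n\rangle=[4\theta(1-\theta)]^j\le1$ whenever $2j\le n$, so any normalized nonnegative weights give a witness.

Calibration can even be omitted. Enumerate the witnesses $L_i$ that have positive rational weights up to some finite $n$ and equal one beyond it. The sum $\sum_{i\ge1}2^{-i}\prod_tL_i(m_t)$ obeys the bound (4). Its logarithm grows at least at the rate $\sup_i\langle\ln L_i\rangle_f$. This supremum equals $K$ for every balanced TWB, by truncation of the nonnegative series $K=\sum_nf_+(n)\langle\ln L|n\rangle$ and continuity in the weights.

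For $\mu=1$ and a pump phase that is random from pulse to pulse, the attenuated TWB is diagonal in the Fock basis. So is the phase-averaged classical state that produces $q^*$. In this case no other measurement on the attenuated field, even a collective one, improves on Eq. (8).

## IV. Quasi-distribution of the total intensity and the remainder

We now show that the explicit witness $L$ loses little by ignoring the statistics of $n$.

**Result 2.** *Let $p_\ell=\langle\pi_\ell(\Lambda)\rangle$ for any distribution of $\Lambda\ge0$ with mean $N$. Then*
$$\mathcal D_+\le\eta^2\min\{\eta N,\ e^\eta p_0\}\qquad(\eta\le\tfrac12), \tag{14}$$
$$\mathcal D_+\le e^\eta\langle e^{-\zeta\Lambda}\rangle,\qquad\zeta=\min\{1,4(1-\eta)\}\qquad(\eta<1). \tag{15}$$

*Proof.* Since $\mathcal D_+$ is convex in $f_+$ and $p_0=\langle e^{-\Lambda}\rangle$, it suffices to treat a fixed $\Lambda>0$.

The generating function of $n$ is $\exp\{\Lambda[(1-\eta+\eta x)^2-1]\}$. It follows that $f_+(n)=\langle\pi_n(\eta Y)\rangle$, where $Y$ is Gaussian with mean and variance both equal to $2\Lambda$. This is the known formal representation of the Hermite distribution [18]. It is not classical, because $Y$ takes negative values.

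The density of $Y$ is $e^{y-\Lambda}\varphi(y)$, with $\varphi$ the centered Gaussian density of variance $2\Lambda$. Combining $y$ with $-y$ gives
$$f_+(n)=e^{-\Lambda}\int_{-\infty}^\infty dy\,\varphi(y)\cosh y\;C_y(n),\qquad
C_y(n)=\frac{e^y\pi_n(\eta y)+e^{-y}\pi_n(-\eta y)}{2\cosh y}. \tag{16}$$
The weight of $C_y$ integrates to one. Each $C_y$ is a probability distribution, namely that of an attenuated even coherent state.

Take $y>0$ and $\tau=\tanh y$. Then $C_y(n)=\langle\pi_n(U)\rangle$, where $U=\pm\eta y$ with probabilities $(1\pm\tau)/2$. We compare $C_y$ with the Poisson distribution of mean $\bar U=\eta y\tau$. The identity
$$\sum_n\frac{\pi_n(u)\pi_n(u')}{\pi_n(\bar U)}=e^{(u-\bar U)(u'-\bar U)/\bar U}$$
gives their $\chi^2$ divergence:
$$\chi_y^2=\sum_{k\ge2}\frac{\langle(U-\bar U)^k\rangle^2}{k!\,\bar U^k}\le\beta^2G(v),\qquad
G(v)=\sum_{k\ge2}\frac{v^{k-2}}{k!}=\int_0^1(1-t)e^{vt}dt. \tag{17}$$
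Here we bounded each central moment by $\mathrm{Var}(U)\max|U-\bar U|^{k-2}$ and introduced
$$v=\frac{\max|U-\bar U|^2}{\bar U}=\frac{4\eta y}{1-e^{-4y}}\le\eta(1+4y),\qquad
\beta=\frac{\mathrm{Var}(U)}{\bar U}=\frac{\eta y}{\sinh y\cosh y}=ve^{-2y}.$$
Joint convexity and $D\le\chi^2$ now yield
$$\mathcal D_+\le e^{-\Lambda}\int dy\,\varphi(y)\cosh y\;\chi^2_{|y|}. \tag{18}$$

For $\eta\le1/2$,
$$G(v)\le e^\eta G(2y)\le e^\eta[G(2y)+G(-2y)]=e^\eta\,\frac{\sinh^2y}{y^2}.$$
Thus $\chi_y^2\le\eta^2e^\eta/\cosh^2y$, and Eq. (18) gives $\mathcal D_+\le\eta^2e^\eta e^{-\Lambda}$.

For any $\eta<1$ we have $\chi_y^2\le e^{v-4y}\le e^{\eta-\zeta y}$. Using $e^{-\zeta|y|}\cosh y\le\cosh[(1-\zeta)y]$, we find $\mathcal D_+\le e^{\eta-\zeta(2-\zeta)\Lambda}$. This implies Eq. (15).

It remains to prove the bound $\eta^3\Lambda$. The total count consists of independent Poissonian numbers of single and double counts, with means $r_1=2\eta(1-\eta)\Lambda$ and $r_2=\eta^2\Lambda$. Consider a classical pulse made of a Poissonian number of bursts, each of intensity $W=\eta/(1-\eta)\le1$. Its rate can be chosen so that bursts giving $k$ counts have mean number $r_k=r_1W^{k-1}/k!$, which reproduces both $r_1$ and $r_2$.

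Conditioned on the absence of bursts with $k\ge3$, this pulse has distribution $f_+$. Therefore $q_+\ge f_+\exp(-\sum_{k\ge3}r_k)$, and
$$\mathcal D_+\le\sum_{k\ge3}r_k\le(e-\tfrac52)\,r_1W^2\le\eta^3\Lambda.\qquad∎$$

To compare the remainder with $K$, we use Gibbs' inequality at fixed $n$:
$$\langle\ln L|n\rangle_f\ge\langle X|n\rangle_f-\ln\langle e^X\rangle_{B_n}. \tag{19}$$
Take $X=t(n-d^2)$ with $t>0$. It vanishes for $n\le1$. For $n\ge2$ we have $\langle d^4\rangle_{B_n}=3n^2-2n\le4(n)_2$, so $e^{-x}\le1-x+x^2/2$ gives $\ln\langle e^X\rangle_{B_n}\le2t^2(n)_2$.

For the statistics (1), $\langle n-d^2\rangle=2\eta^2N$ and $\langle(n)_2\rangle=2\eta^2N(1+2N+2b)$. Optimizing over $t$ gives
$$K\ge\frac{\eta^2N}{4(1+2N+2b)}. \tag{20}$$
For $\mu\ge1$ and $\eta\le1/2$, it follows that
$$\frac{\mathcal D_+}K\le(4+16N)\min\{\eta,\ e^\eta p_0/N\}.$$
This ratio is exponentially small in $N$ at fixed $b$. Since $p_0\le1/(1+N)$, it is also $O(\sqrt\eta)$ uniformly in $N$ and $\mu\ge1$. The closed-form witness is thus asymptotically optimal both for bright beams and for low efficiency.

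As an illustration, take the paired part of the state fitted in Ref. [4], with $\mu=31$, $b=0.13$ and $\eta=0.15$, and neglect its noise. Evaluating Eq. (13) by hand, the totals $n=2,\dots,6$ contribute $(2.15,\,1.82,\,0.98,\,0.41,\,0.14)\times10^{-3}$ to $K\approx5.6\times10^{-3}$. The expected logarithm of the product in Eq. (4) reaches $\ln10^6$ after about 2500 pulses. Equation (14) gives $\mathcal D_+<6\times10^{-4}$, so no test is more than 11% stronger than $L$.

## V. Comparison with criteria based on moments and probabilities

We first find the optimal strength at the two ends of the intensity range.

For the statistics (1) with $N\to0$ at fixed $\mu$, we have $f_+(2)\sim\eta^2N$ and $w(1|2)\to1$. Totals $n\ge3$ contribute $O(N^2)$, because $L\le2^n$. Hence $K\sim\eta^2N\ln2$.

For bright beams, recall that a balanced TWB has $R=1-\eta$, and define
$$\Phi(R)=\tfrac12(R-1-\ln R). \tag{21}$$

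**Result 3.** *If $\ell\to\infty$ in probability, then $K\to\Phi(R)$. In particular, $\mathcal D\to\Phi(R)$ whenever $p_\ell=\langle\pi_\ell(\Lambda)\rangle$ and $\Lambda\to\infty$ in probability.*

*Proof.* Put $s=n-2J$, $z=d/\sqrt n$ (zero if $n=0$), and $t=(1/R-1)/2$. In probability, $n\to\infty$ and $s/n\to R$. Therefore $z$ becomes Gaussian with variance $R$, and $\langle z^2\rangle\to R$.

Use Eq. (19) with $X=-tz^2$. The quantity $-\ln\langle e^X\rangle_{B_n}$ is nonnegative and tends to $-\frac12\ln R$. Fatou's lemma gives $\liminf K\ge-tR-\frac12\ln R=\Phi(R)$.

Conversely, convexity gives $K\le\langle\ln T_J\rangle$. By the de Moivre–Laplace theorem, $\ln T_J+\frac12\ln R+tz^2\to0$ in probability. At fixed $n$ and $J$, $T_J$ is largest for $|d|\le1$, so the standard bounds on central binomial coefficients give $T_J^2\le2(n+1)/(s+1)$.

Given $\ell$, we have $n\le2\ell$, and $s$ is binomial with parameter $2\eta(1-\eta)$. Hence $\langle T_J^2\rangle\le2/[\eta(1-\eta)]$. The positive part of $\ln T_J$ is thus uniformly integrable, and Fatou's lemma gives $\limsup K\le\Phi(R)$. The last assertion follows from Eq. (15). ∎

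The value of $R$ therefore fixes the best possible rate for bright beams. A test that only estimates $R$ does not attain that rate.

By a *moment criterion of order $2r$* we mean a test that accepts when the sample moments up to that order lie in a fixed open set containing their TWB values.

**Result 4.** *For the statistics (1) with $\mu$ fixed and $N\to\infty$, the strength of any moment criterion of order $2r$ is at most*
$$\Big[1-\binom{r+\mu}{r}^{-1}\Big]\Phi(R)+o(1). \tag{22}$$

*Proof.* The Gauss–Radau rule [19] provides a distribution with the same moments as the gamma distribution up to order $2r$. It is supported on $r$ positive points, proportional to $b$, and on the origin, which has weight $\binom{r+\mu}r^{-1}$. Let $g$ be the count distribution obtained with this law of $\Lambda$.

Count moments of order at most $2r$ are averages of polynomials in $\Lambda$ of degree at most $2r$. They therefore agree for $g$ and $f$. The criterion accepts $g$ with probability tending to one, so by (a) its strength is at most $\mathcal D(g)$.

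By convexity, $\mathcal D(g)$ is at most the weighted average of $\mathcal D$ over the $r+1$ values of $\Lambda$. The origin contributes zero, and by Result 3 the value at each other point tends to $\Phi(R)$. ∎

For a bright single-mode TWB, $R$ and $S$ thus require asymptotically at least twice as many pulses as $L$, and $H$ at least $3/2$ times as many. For strongly fluctuating gain, $\mu\to0$, the factor is unbounded at any fixed order. For large $\mu$ the gap guaranteed by Eq. (22) is small.

A strict gap persists at every intensity, even if probabilities are added and the decision rule is arbitrary.

**Result 5.** *Fix $k\ge1$ and a balanced TWB with statistics (1). There is $\gamma_k>0$ such that every test depending only on the sample moments up to order $k$ and the frequencies of outcomes with $m_1,m_2\le k$ has strength at most $\mathcal D-\gamma_k$.*

This covers $R$, $S$ and $H$, and any finite combination of moment or probability inequalities such as those of Refs. [5–10].

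*Proof.* Consider the integer-valued function of the outcome
$$h=\sum_{i=0}^k(-1)^i\binom ki\big[\delta_{(1,\,k+1+i)}-\delta_{(0,\,k+2+i)}\big].$$
It vanishes for $m_2\le k$. If $Q$ is a polynomial of degree at most $k$, then $Q(1,n-1)-Q(0,n)$ has degree below $k$ in $n$, so $\sum_mhQ=0$. Adding a multiple of $h$ to a histogram therefore changes none of the statistics available to the test.

On the other hand, Eqs. (9) and (13) show that $\sum_mh\ln E^*$ is, up to sign, a $k$th finite difference of
$$\ln\frac{L(1,n-1)}{L(0,n)}=\ln(1+\kappa)+\ln\Big(n-1+\frac\mu{1+\kappa}\Big)-\ln(n-1+\mu).$$
The $k$th derivative of this function has no zero for $n\ge1$, so the difference is nonzero. Choose the sign of $h$ to make the sum negative. For a small fixed $\epsilon>0$, $g=f+\epsilon h$ is then a positive distribution with $D(g\|q^*)=\mathcal D-\gamma_k$, where $\gamma_k>0$.

Let $A$ be the set of accepted histograms $\mathcal N$ such that $|\mathcal N/M-f|\le\delta$ on the support of $h$ and $M^{-1}\sum_m\mathcal N\ln E^*\le\mathcal D+\delta$. Its probability under $f$ tends to one. Under $q^*$ it is therefore at least $\frac12e^{-M(\mathcal D+\delta)}$ for large $M$.

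For small $\delta$, the map $\mathcal N\mapsto\mathcal N+\lfloor\epsilon M\rfloor h$ sends $A$ injectively to accepted histograms. Apply Stirling's formula to the finitely many entries that change. The multinomial probability under $q^*$ is multiplied by
$$\exp\{M[D(f\|q^*)-D(g\|q^*)+O(\delta)+o(1)]\}.$$
Thus $\alpha_M\ge\exp\{-M[\mathcal D-\gamma_k+O(\delta)+o(1)]\}$. Letting $M\to\infty$ and then $\delta\to0$ completes the proof. ∎

## VI. Unbalanced and noisy twin beams

The witnesses above remain valid whatever the actual source. We now examine how far their optimality extends.

Suppose first that $\eta_1\le\eta_2$. Randomly discarding recorded counts balances the arms at $\eta_1$. Conversely, the data can be obtained by attenuating a TWB balanced at $\eta_2$. The optimal strength therefore lies between the values of Eq. (8) at $\eta_1$ and at $\eta_2$. In Ref. [4] these efficiencies were 0.147 and 0.150.

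Next, add to a balanced TWB with statistics (1) independent thermal noise in each arm, with $\mu'$ modes and $b'$ photons per mode. Put $u=\eta b'/(1+\eta b')$. Result 1 remains exact if
$$u\le a,\qquad\mu'u^2\le\mu c. \tag{23}$$
To see this, regard $F=\sum_nF_n$ as a function of $\sigma=x+y$ and $\omega=xy$. Then
$$\partial_\omega\ln F=\frac{\mu c}{1-a\sigma-c\omega}-\frac{\mu'u^2}{(1-ux)(1-uy)}.$$
For $x,y\ge0$, its homogeneous part of degree $k$ is at least $(\mu ca^k-\mu'u^{k+2})\sigma^k\ge0$. Since $\partial_\omega F=F\,\partial_\omega\ln F$, every $F_n$ is nondecreasing in $\omega$ at fixed $\sigma$. This is Eq. (5).

Finally, consider the full model of Ref. [4], with arbitrary efficiencies $\eta_k\in(0,1)$ and independent Mandel–Rice noise $(\mu_k,b_k)$ in arm $k$. Let $\bar m_k$ be the mean counts, $z_k=(m_k-\bar m_k)/\sqrt{\bar m_k}$, and $N_k=\mu b+\mu_kb_k$. The covariance matrix of $z$ is
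$$\Sigma_{kk}=1+\frac{\eta_k(\mu b^2+\mu_kb_k^2)}{N_k},\qquad
\Sigma_{12}=\frac{\sqrt{\eta_1\eta_2}\,\mu b(1+b)}{\sqrt{N_1N_2}}. \tag{24}$$
Denote its smaller eigenvalue by $\lambda$. The larger one is at least one.

**Result 6.** *Multiply $\mu,\mu_1,\mu_2$ by an integer $\nu$, keeping the other parameters fixed. As $\nu\to\infty$, the optimal strength tends to $\Phi(\min\{\lambda,1\})$.*

*Proof.* The counts are sums of $\nu$ independent identically distributed lattice vectors of finite variance, which take the values $(0,0)$, $(1,0)$ and $(0,1)$ with positive probability. The local limit theorem [20] gives $Vf(m)-\varphi_\Sigma(z)\to0$ uniformly in $m$. Here $V=\sqrt{\bar m_1\bar m_2}$, and $\varphi_\Sigma$ is the centered Gaussian density of covariance $\Sigma$.

Obtain $\Sigma'$ from $\Sigma$ by replacing $\lambda$ with $\max\{\lambda,1\}$. The ratio $\rho=\varphi_\Sigma/\varphi_{\Sigma'}$ is bounded and continuous. Gaussian integration gives
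$$\int\varphi_\Sigma\ln\rho=\Phi(\min\{\lambda,1\}),\qquad\int\rho(z)\,\varphi_I(z-\xi)\,dz\le1\quad\text{for all }\xi. \tag{25}$$

*Lower bound.* Take a continuous cutoff $0\le\psi\le1$ of compact support, and write $W_k=\bar m_k+\sqrt{\bar m_k}\,\xi_k$. If $\xi$ converges as $\nu\to\infty$, the central limit theorem and Eq. (25) give $\limsup\langle\rho\psi\rangle_W\le1$. If $|\xi|\to\infty$, Chebyshev's inequality gives $\langle\rho\psi\rangle_W\to0$. Passing to subsequences shows that $\limsup_\nu\sup_W\langle\rho\psi\rangle_W\le1$.

Thus, for fixed $0<\delta<1/2$, the function $\delta+(1-2\delta)\rho\psi$ is a witness for large $\nu$. Its logarithm is bounded and continuous, so its strength converges to the corresponding Gaussian integral. Letting $\psi\uparrow1$ and then $\delta\to0$ gives the claimed lower bound.

*Upper bound.* Take the classical distribution $q=(1-\delta)q_0+\delta q_1$. In $q_0$, the vector $\xi$ is centered Gaussian with covariance $\Sigma'-I$, and negative intensities are replaced by zero. The local limit theorem for Poisson variables and Fatou's lemma give $\liminf Vq_0\ge\varphi_{\Sigma'}(z)$ along convergent sequences of $z$.

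In $q_1$, the $\xi_k$ are independent standard Cauchy variables conditioned on $W_k>0$. As a function of $W$, $\pi_j(W)$ is a density with mean and variance $j+1$. At least three quarters of its weight lies within $2\sqrt{j+1}$ of that mean. On this interval, with $j=m_k$, we have $|\xi_k|\le\text{const}\,(1+|z_k|)$. Consequently,
$$Vq_1\ge\text{const}\prod_k(1+z_k^2)^{-1},$$
with a positive constant independent of $\nu$.

It follows that $\ln(f/q)\le\text{const}+\sum_k\ln(1+z_k^2)$. This bound is uniformly integrable, because $\langle z_k^2\rangle$ is constant. Fatou's lemma yields
$$\limsup D(f\|q)\le\Phi(\min\{\lambda,1\})-\ln(1-\delta).$$
Fact (a) and $\delta\to0$ finish the proof. ∎

## VII. Conclusions

The choice among non-classicality criteria for a balanced twin beam has a single optimal answer at every intensity. The optimal witness compares the division of each pulse between the arms with that produced by a 50:50 beam splitter, and multiplies this ratio by a factor depending only on the total count. The first factor has the closed form (13), and Eqs. (14) and (15) bound the contribution of the second. The optimal witness is strictly stronger than every criterion built from finitely many moments or probabilities. Its $p$-values hold for any number of pulses against all classical sources, including those with memory.

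The analysis assumes linear photon-number-resolving detection, and optimality refers to the exponential rate of the false-alarm probability. For unequal efficiencies, or noise outside the range (23), we obtained bounds and the exact many-mode limit. An exact solution at finite intensity in those cases remains open.
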